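\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[Degraded quantum broadcast channels]{Degraded quantum broadcast channels\\ via weighted Schatten norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity region of a classical degraded broadcast channel is given by the superposition formula of Bergmans and Gallager. Yard, Hayden and Devetak left open whether this formula remains valid when the outputs are quantum. We show that it fails, and by the largest possible factor. For every $K$ we construct degraded channels with one input bit and $K$ receivers, each holding at most $K$ qubits, over which all receivers can be served simultaneously at almost their individual capacities. For the same channels the superposition formula is barely better than time sharing, even when it is evaluated on blocks of any prescribed length. We also show that the known outer bound for two receivers, which uses a quantum auxiliary system, can be wrong by the maximal factor $2$. The proof uses weighted Schatten norms which also arise in the description of capacities as derivatives of $p$-summing norms due to Junge and Palazuelos.
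\end{abstract}

\section{Introduction}\label{S1}

In 1972 Cover asked how fast one sender can transmit independent messages to several receivers at once (\cite{Cov}). He proposed \emph{superposition coding}, in which the message for a good receiver is written as a fine modulation of the codeword meant for a worse one. Bergmans (\cite{Ber}) and Gallager (\cite{Gal}) soon proved that this method is optimal when each receiver sees a noisier version of what the previous one sees. Their theorem is one of the basic results of network information theory. This paper concerns its quantum version.

A \emph{classical-quantum broadcast channel} with $K$ receivers is a family $W=(W_1,\dots,W_K)$, where $W_j$ maps each letter of a finite alphabet $\cX$ to a state of a finite dimensional system $B_j$.\footnote{The receivers decode separately, so only these marginals matter. One may take the joint output to be their tensor product.} It is \emph{degraded} if $W_{j+1}=\mathcal D_j\circ W_j$ for some quantum channels $\mathcal D_j$. We write $\cC(W)$ for the capacity region, whose definition is recalled in Section \ref{S5}, and $C_j$ for the capacity of $W_j$ alone. All logarithms are natural.

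The \emph{$k$-letter superposition region} $\cS_k(W)$ is the closure of the set of nonnegative vectors $(R_1,\dots,R_K)$ such that
\begin{equation}\label{Sk}
kR_j\le I(U_{j-1}:B_j^k\,|\,U_j),\qquad 1\le j\le K,
\end{equation}
for some Markov chain $U_K\to\cdots\to U_1\to U_0$ of finite classical random variables. Here $U_K$ is constant, $U_0=X^k$ is the input to $k$ uses of the channel, and $B_j^k$ is the corresponding output at receiver $j$. The theorem of Bergmans and Gallager states that every classical degraded channel satisfies
\begin{equation}\label{BG}
\cC(W)=\cS_1(W).
\end{equation}

Yard, Hayden and Devetak studied the case of two quantum receivers in \cite{YHD}. They proved that $\cS_1(W)$ is achievable (see also \cite{SaW}), and that (\ref{BG}) holds if the outputs of the stronger receiver commute. For a general degraded channel their converse needs a \emph{quantum} auxiliary system. To state it, let $\cT_d(W)$ be the closure of the set of nonnegative pairs with
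\begin{equation}\label{Td}
R_1\le I(X:B_1\,|\,T),\qquad R_2\le I(T:B_2).
\end{equation}
Here $T$ consists of a classical register and a $d$-dimensional quantum system, and it is prepared in a state depending on $X$, independently of the channel. Then $\cT_1(W)=\cS_1(W)$, and the bounds of \cite{YHD} read
\begin{equation}\label{sandwich}
\cT_1(W)\subseteq\cC(W)\subseteq\overline{\bigcup_{d\ge1}\cT_d(W)}.
\end{equation}
They leave open whether (\ref{BG}) holds for every degraded classical-quantum channel, or whether the outer bound is the right answer instead.

Later work has confirmed the optimality of superposition coding in special cases. These include Hadamard broadcast channels (\cite{WDW}) and the pure-loss bosonic channel, where the entropy conjecture needed in \cite{GSE} has recently been proved (\cite{OAI}). A strong converse for the outer bound was obtained in \cite{CDR}. The known failures of additivity for the Holevo quantity (\cite{Has}, and \cite{Wan} for unbounded gaps) do not decide the question. They rely on entangled inputs, whereas here the input is classical and each $C_j$ is given by a one-letter formula (\cite{Hol}, \cite{SW}).

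We show that neither inclusion in (\ref{sandwich}) is an equality in general. To measure the failure, suppose that all $C_j>0$ and put, for a set $\mathcal R$ of rate vectors,
\[
\Gamma(\mathcal R)=\sup_{R\in\mathcal R}\ \sum_{j=1}^K\frac{R_j}{C_j}.
\]
For each of the regions above one has $1\le\Gamma\le K$. The value $1$ is what time sharing achieves. The value $K$ means that the receivers do not compete at all. Our main result is the following.

\begin{theorem}\label{main}
Let $K\ge2$ and $0<\epsilon<1$. There is a constant $\gamma>0$ such that, for infinitely many integers $L$, there is a degraded broadcast channel $W^L$ with input alphabet $\{-1,1\}$, in which $B_j$ consists of $K-j+1$ qubits, with the following properties.
\begin{enumerate}
\item[a)] The vector $(1-\epsilon)(C_1,\dots,C_K)$ belongs to $\cC(W^L)$. In fact it belongs to $\cS_L(W^L)$.
\item[b)] $\Gamma(\cS_k(W^L))\le1+\epsilon$ for every $1\le k\le\gamma L$.
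\end{enumerate}
\end{theorem}

Thus (\ref{BG}) is false already for one input bit and two receivers holding two qubits and one qubit. Since $\gamma$ does not depend on $L$, no fixed block length repairs the formula, even when all dimensions are fixed. Nor does any $\cS_k$ approximate the capacity region within a factor smaller than $K$.

The outer bound fails just as badly, and one auxiliary qubit is enough to see it.

\begin{theorem}\label{outer}
For every $0<\epsilon<1$ there is a degraded broadcast channel $W$ with binary input, in which $B_1$ is a bit and $B_2$ is a qubit, such that
\[
\Gamma(\cC(W))\le1+\epsilon\qquad\text{and}\qquad(1-\epsilon)(C_1,C_2)\in\cT_2(W).
\]
\end{theorem}

Consequently there is no $d$, finite or infinite, for which (\ref{Td}) describes the capacity region of all degraded channels. The choice $d=1$ can be too small, and every $d\ge2$ can be too large. We note two limits of these statements. The gaps are multiplicative, and the rates in our examples are small in absolute terms. Also, we exclude the formulas above but do not propose another one-letter formula in their place.

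Our method has parallels in the work of Junge and Palazuelos \cite{JP}. They proved that a capacity is the derivative at $p=1$ of a summing norm, which is computed by factoring the channel through a density matrix. They also obtained non-additivity by concentrating a resource on one tensor factor. We differentiate a weighted Schatten norm at $p=1$ for each conditional ensemble in (\ref{Sk}), with a product density. The derivative then splits into a sum over channel uses and a remainder, and the remainder is controlled by the Hilbertian norm at $p=2$. This one estimate is used in both halves of Theorem \ref{main}. The resource which we concentrate is the signal amplitude: each of our codewords puts all of it in one collective mode.

That use of Hadamard codes on weak quantum signals is due to Guha (\cite{Guh}), who applied it to joint detection with a single receiver. Classical broadcast channels with weak signals were studied in \cite{LTU}. The closest precedent for Theorem \ref{outer} is the result of Beigi and Gohari (\cite{BG}) that conditioning on a quantum auxiliary system can be strictly more powerful than conditioning on a classical one. Related failures of tensorization are known for classical-quantum wiretap channels (\cite{TBR}; see \cite{ZW} for an account of recent work on private capacities) and for strong data processing constants (\cite{Cao}). We know of no earlier counterexample to (\ref{BG}) for degraded channels.

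Section \ref{S2} contains the norm estimates. In Section \ref{S3} we construct the channels $W^L$ and prove Theorem \ref{main}. Section \ref{S4} deals with quantum auxiliary systems and proves Theorem \ref{outer}. The two standard coding arguments that we use are given in Section \ref{S5}.

\section{Pietsch densities for weak signals}\label{S2}

We write $S$ for the von Neumann entropy, $D$ for the relative entropy and $h$ for the binary entropy. Let $\tau\in M_d$ be an invertible density matrix and let $\frac1p+\frac1q=1$. Define
\[
\|\rho\|_{p,\tau}=\big\|\tau^{-\frac1{2q}}\rho\,\tau^{-\frac1{2q}}\big\|_{p},
\]
where $\|\cdot\|_p$ is the Schatten norm. These are the norms which arise in \cite{JP} for a channel $V$ with classical input.\footnote{Factor $V^*:M_d\to\ell_\infty(\cX)$ through the map $y\mapsto aya$ from $M_d$ to $S_q^d$, with $a=\tau^{1/2q}$. The second factor then has norm $\max_x\|V(x)\|_{p,\tau}$. By Pisier's version of the Pietsch factorization theorem, the infimum over $\tau$ is the completely $q$-summing norm of $V^*$. By \cite[Theorem 1.1]{JP}, its derivative at $p=1$ is the capacity of $V$.} We call $\tau$ a \emph{Pietsch density}. For a broadcast channel we need one such density for each value of the auxiliary variable, so we keep $\tau$ fixed rather than optimizing over it.

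We use the following facts from \cite{MDSFT}. For a state $\rho$, the function $p\mapsto q\ln\|\rho\|_{p,\tau}$, which is the sandwiched R\'enyi divergence, is nondecreasing on $(1,\infty)$. It tends to $D(\rho\|\tau)$ as $p\to1$. Hence
\begin{equation}\label{der}
D(\rho\|\tau)=\frac{d}{dp}\big[\|\rho\|_{p,\tau}\big]\Big|_{p=1}\le\ln\|\rho\|_{2,\tau}^2 .
\end{equation}
On selfadjoint matrices, the norm on the right comes from the inner product
\[
\langle\rho,\rho'\rangle_\tau=\tr\big(\tau^{-1/2}\rho\,\tau^{-1/2}\rho'\big),
\]
which is multiplicative under tensor products.

\begin{prop}\label{product}
Let $V_1,\dots,V_N$ be channels with classical input and let $x=(x_1,\dots,x_N)$ be a random input. Put $\omega=\E\bigotimes_\alpha V_\alpha(x_\alpha)$ and $\tau_\alpha=\E V_\alpha(x_\alpha)$, and assume that every $\tau_\alpha$ is invertible. If $x'$ is an independent copy of $x$, then
\[
0\le\sum_{\alpha=1}^NS(\tau_\alpha)-S(\omega)\le\ln\E\prod_{\alpha=1}^N\big\langle V_\alpha(x_\alpha),V_\alpha(x'_\alpha)\big\rangle_{\tau_\alpha}.
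\]
\end{prop}

\begin{proof}
Take $\tau=\bigotimes_\alpha\tau_\alpha$ as Pietsch density. The $\tau_\alpha$ are the marginals of $\omega$, so the middle term equals $D(\omega\|\tau)$. Now apply (\ref{der}) and expand $\langle\omega,\omega\rangle_\tau$ bilinearly.
\end{proof}

All our examples are built from $2\times2$ matrices. For distinct $a,b>0$ let
\[
\Lambda(a,b)=\frac{\ln a-\ln b}{a-b}.
\]

\begin{lemma}\label{twobytwo}
Fix distinct $a,b>0$ and let $A=\left(\begin{smallmatrix}a&u\\u&b\end{smallmatrix}\right)$. As the real number $u$ tends to $0$,
\[
-\tr A\ln A=-a\ln a-b\ln b-\Lambda(a,b)u^2+O(u^4).
\]
\end{lemma}

\begin{proof}
The eigenvalues of $A$ are $a+v$ and $b-v$, where $v=u^2/(a-b)+O(u^4)$. Expand $-t\ln t$ at $t=a$ and at $t=b$.
\end{proof}

Let $F=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Given parameters $0<\nu\le\frac14$ and $0<\eta\le\frac\nu4$, consider the qubit states
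\begin{equation}\label{qubit}
\rho(m)=\begin{pmatrix}1-\nu&0\\0&\nu\end{pmatrix}+m\sqrt\eta\,F,\qquad-1\le m\le1 .
\end{equation}
They satisfy $\det\rho(m)=\nu(1-\nu)-m^2\eta\ge\nu/2$. We call $x\mapsto\rho(x)$, $x=\pm1$, the \emph{qubit channel with parameters $(\nu,\eta)$}. One may think of $\nu$ as thermal noise and of $\eta$ as signal energy. An input with mean $m$ produces the output $\rho(m)$. By Lemma \ref{twobytwo}, for fixed $\nu$ and uniformly in $m$,
\begin{equation}\label{entropy}
S(\rho(m))=h(\nu)-\ell(\nu)\,\eta\,m^2+O(\eta^2),\qquad\text{where }\ \ell(\nu):=\Lambda(1-\nu,\nu).
\end{equation}
Note that $\ell(\nu)\to\infty$ as $\nu\to0$.

The next corollary gives two situations in which a product of such channels has almost the entropy of its marginals. In the first the total signal is weak. In the second the input is spread over many orthogonal words.

\begin{corollary}\label{gram}
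Let $\rho_1,\dots,\rho_N$ be qubit channels with parameters $(\nu_\alpha,\eta_\alpha)$. Let $x\in\{-1,1\}^N$ be random, with means $m_\alpha=\E x_\alpha$. Set
\[
\Delta=\sum_\alpha S(\rho_\alpha(m_\alpha))-S\Big(\E\bigotimes_\alpha\rho_\alpha(x_\alpha)\Big)\ge0,\qquad c=\sum_\alpha\frac{2\eta_\alpha}{\nu_\alpha}.
\]
\begin{enumerate}
\item[a)] If $c\le\frac14$, then $\Delta\le16c^2$.
\item[b)] Suppose that all the channels have the same parameters, that all $m_\alpha=0$, and that $x$ is uniformly distributed on $M$ words whose pairwise inner products are nonpositive. Then $\Delta\le e^c/M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\tau_\alpha=\rho_\alpha(m_\alpha)$, so that $\rho_\alpha(x_\alpha)=\tau_\alpha+(x_\alpha-m_\alpha)\sqrt{\eta_\alpha}F$. We have $\langle\tau_\alpha,\tau_\alpha\rangle_{\tau_\alpha}=1$ and $\langle\tau_\alpha,F\rangle_{\tau_\alpha}=\tr F=0$. Put $c_\alpha=\eta_\alpha\langle F,F\rangle_{\tau_\alpha}$. By the Cauchy--Schwarz inequality,
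\[
0\le c_\alpha\le\eta_\alpha\tr(F\tau_\alpha^{-1}F)=\frac{\eta_\alpha}{\det\tau_\alpha}\le\frac{2\eta_\alpha}{\nu_\alpha}.
\]
Proposition \ref{product} now gives
\begin{equation}\label{kernel}
\Delta\le\ln\E\prod_\alpha(1+y_\alpha),\qquad y_\alpha=c_\alpha(x_\alpha-m_\alpha)(x'_\alpha-m_\alpha).
\end{equation}

a) We have $|y_\alpha|\le4c_\alpha$, and $\E y_\alpha=0$ because $x$ and $x'$ are independent. The terms of degree at least two in the product have total modulus at most $e^{4c}-1-4c$. This is at most $(4c)^2$ when $4c\le1$. Hence $\Delta\le\ln(1+16c^2)\le16c^2$.

b) Here all $c_\alpha$ are equal to $c_1\le\frac12$. The factors in (\ref{kernel}) are therefore positive, and their product is at most $\exp(c_1\sum_\alpha x_\alpha x'_\alpha)$. This is at most $e^c$ if $x=x'$, which has probability $1/M$, and at most $1$ otherwise. Hence $\Delta\le\ln(1+e^c/M)\le e^c/M$.
\end{proof}

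The last estimate goes in the other direction. It says that a small set of words carries little information, and the point is that the bound does not involve $\nu$.

\begin{lemma}\label{few}
Consider $L$ uses of the qubit channel with parameters $(\nu,\eta)$, with output $Q^L$, and suppose that $s:=L\eta\le\frac18$. If the random input $x\in\{-1,1\}^L$ takes at most $M$ values, then
\[
I(x:Q^L)\le8s\ln\frac{eM}{8s}.
\]
\end{lemma}

\begin{proof}
A $2\times2$ density matrix $\rho$ with determinant $t^2$, $t\ge0$, has square root $(\rho+t1)/\sqrt{1+2t}$. The states $\rho(1)$ and $\rho(-1)$ have the same determinant. So their square roots $\psi_1$ and $\psi_{-1}$ satisfy
\[
\|\psi_1-\psi_{-1}\|_2^2\le\|2\sqrt\eta F\|_2^2=8\eta .
\]
Regarded as unit vectors of $S_2^2=\mathbb C^2\otimes\mathbb C^2$, they purify $\rho(\pm1)$, and their inner product is at least $1-4\eta$. The vectors $\Psi_x=\bigotimes_i\psi_{x_i}$ therefore have pairwise inner products at least $(1-4\eta)^L\ge1-4s$.

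Let $\omega=\E|\Psi_x\rangle\langle\Psi_x|$. This state has rank at most $M$. Testing it against any one of the $\Psi_x$ shows that its largest eigenvalue $1-u$ is at least $(1-4s)^2$, so $u\le8s$. By data processing,
\[
I(x:Q^L)\le S(\omega)\le h(u)+u\ln M\le u\ln\frac{eM}{u}.
\]
The last expression is increasing in $u$ on $(0,M]$, and $8s\le1\le M$.
\end{proof}

\begin{remark}
By (\ref{entropy}), a single word of total energy $s$ lies at relative entropy about $s\,\ell(\nu)$ from the state with no signal. Lemma \ref{few} shows that a bounded set of words conveys only a negligible part of this amount when $\nu$ is small. For weak signals with commuting outputs this cannot happen, because relative entropy and infidelity are then proportional to the same Fisher information. In the quantum case they correspond to different monotone metrics (\cite{Pet}), whose ratio here is of order $\ell(\nu)$.
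\end{remark}

\section{Main Theorem: superposition coding on long blocks}\label{S3}

Fix $K$ and $\epsilon$, and put
\[
\delta=\frac\epsilon4,\qquad a_j=\delta^j,\qquad A_j=\sum_{l=j}^Ka_l\le\frac{a_j}{1-\delta}.
\]
We choose numbers $\nu_j$, $s_j$, $r_j$, $M_j$ by induction on $j=1,\dots,K$, starting from $r_0=0$ and $M_0=1$. Suppose that $r_{j-1}$ and $M_{j-1}$ are given. First take $\nu_j\le\frac14$ so small that $s_j:=a_j/\ell(\nu_j)$ satisfies
\begin{equation}\label{choice1}
s_j\le\frac18\qquad\text{and}\qquad8s_j\ln\frac{eM_{j-1}}{8s_j}\le\delta a_j .
\end{equation}
This is possible because $s_j\to0$ as $\nu_j\to0$. Then take an integer $r_j>r_{j-1}$ so large that $M_j:=2^{r_j+1}$ satisfies
\begin{equation}\label{choice2}
\frac{e^{2s_j/\nu_j}}{M_j}\le\delta a_j .
\end{equation}
Let $\beta=\sum_{l=1}^K2s_l/\nu_l$. All these numbers depend only on $K$ and $\epsilon$. The same is true of the constants in the $O(\cdot)$ terms of this section.

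Let $L\ge4\beta$ be a multiple of $2^{r_K}$. Let $\rho_l$ be the qubit channel with parameters $(\nu_l,s_l/L)$, and call its output $Q_l$. These parameters are admissible, since $s_l/L\le\nu_l/8$. We define $W^L$ by
\[
W_j(x)=\rho_j(x)\otimes\rho_{j+1}(x)\otimes\cdots\otimes\rho_K(x),\qquad x=\pm1 .
\]
Thus $B_j=Q_j\cdots Q_K$. The channel is degraded, because $W_{j+1}$ is obtained from $W_j$ by discarding $Q_j$. By (\ref{entropy}) and the definition of $s_l$,
\begin{equation}\label{entropyL}
S(\rho_l(m))=h(\nu_l)-\frac{a_l}{L}m^2+O(L^{-2}).
\end{equation}

On short blocks, every receiver sees the same quadratic function of the input distribution, up to a scale factor.

\begin{lemma}\label{short}
Let $1\le k\le L/(4\beta)$. For every distribution of the input $X^k$, with means $m_i=\E X_i$, and for every $j$,
\[
S(B_j^k)=k\sum_{l=j}^Kh(\nu_l)-\frac{A_j}{L}\sum_{i=1}^km_i^2+O\Big(\frac{k^2}{L^2}\Big).
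\]
In particular,
\begin{equation}\label{Cj}
LC_j=A_j+O(L^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
The system $B_j^k$ consists of qubits indexed by the pairs $\alpha=(i,l)$ with $1\le i\le k$ and $j\le l\le K$. The qubit $(i,l)$ is the output of $\rho_l$ on the input $X_i$. In the notation of Corollary \ref{gram} we have $c\le\beta k/L\le\frac14$. By part a) of that corollary, $S(B_j^k)$ differs from $\sum_{i,l}S(\rho_l(m_i))$ by at most $16\beta^2k^2/L^2$. The first claim now follows from (\ref{entropyL}).

For $k=1$ and an input with mean $m$, the first claim gives
\[
I(X:B_j)=\frac{A_j}{L}(1-m^2)+O(L^{-2}).
\]
The maximum of the left side over input distributions is $C_j$ (\cite{Hol}, \cite{SW}). This proves (\ref{Cj}).
\end{proof}

\begin{proof}[Proof of part b) of Theorem \ref{main}]
Let $k\le L/(4\beta)$, and consider a Markov chain and rates as in (\ref{Sk}). Put
\[
v_j=\sum_{i=1}^k\E\big(\E[X_i\,|\,U_j]^2\big),
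\]
so that $v_0=k$ and $v_K\ge0$. By the Markov property,
\[
I(U_{j-1}:B_j^k\,|\,U_j)=S(B_j^k\,|\,U_j)-S(B_j^k\,|\,U_{j-1}).
\]
Applying Lemma \ref{short} to each conditional distribution of $X^k$, we obtain
\[
kR_j\le\frac{A_j}{L}(v_{j-1}-v_j)+O\Big(\frac{k^2}{L^2}\Big).
\]
Multiply by $L/(kA_j)$ and sum over $j$. The sum telescopes, and
\[
\sum_{j=1}^K\frac{LR_j}{A_j}\le\frac{v_0-v_K}{k}+O\Big(\frac kL\Big)\le1+O\Big(\frac kL\Big).
\]
For large $L$, (\ref{Cj}) then gives $\Gamma(\cS_k(W^L))\le1+bk/L$, where $b>0$ depends only on $K$ and $\epsilon$. Take $\gamma=\min\{1/(4\beta),\epsilon/b\}$.
\end{proof}

\begin{proof}[Proof of part a) of Theorem \ref{main}]
Write $r=r_K$. Label the positions $i=1,\dots,L$ by vectors $z(i)\in\mathbb F_2^r$, using each vector $L/2^r$ times. For $\sigma\in\{-1,1\}$ and $w\in\mathbb F_2^r$ define the word
\[
x(\sigma,w)=\big(\sigma(-1)^{w\cdot z(i)}\big)_{i=1}^L .
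\]
Two distinct words of this form are either orthogonal or opposite.

Let $(\sigma,w)$ be uniformly distributed and let $X^L=x(\sigma,w)$. Split $(\sigma,w)$ into the independent layers
\[
V_1=(\sigma,w_1,\dots,w_{r_1}),\qquad V_j=(w_{r_{j-1}+1},\dots,w_{r_j})\quad(2\le j\le K).
\]
Put $U_j=(V_{j+1},\dots,V_K)$. Then $U_K$ is constant, and $U_0$ may be identified with $X^L$. For every $0\le j\le K$, conditionally on $U_j$, the input is uniform on $M_j$ words. If $j\ge1$, then $\sigma$ is independent of $U_j$, so every coordinate of the input has conditional mean zero.

Fix $j\ge1$. Discarding all of $B_j^L$ except $Q_j^L$ and using the chain rule, we get
\begin{equation}\label{split}
I(U_{j-1}:B_j^L\,|\,U_j)\ge I(X^L:Q_j^L\,|\,U_j)-I(X^L:Q_j^L\,|\,U_{j-1}).
\end{equation}
For the first term on the right, apply part b) of Corollary \ref{gram} with $c=2s_j/\nu_j$ and $M=M_j$. By (\ref{choice2}),
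\[
S(Q_j^L\,|\,U_j)\ge Lh(\nu_j)-\delta a_j .
\]
On the other hand, (\ref{entropyL}) gives $S(Q_j^L\,|\,X^L)=Lh(\nu_j)-a_j+O(L^{-1})$. Hence
\[
I(X^L:Q_j^L\,|\,U_j)\ge(1-\delta)a_j-O(L^{-1}).
\]
For the second term, Lemma \ref{few} with $M=M_{j-1}$, together with (\ref{choice1}), gives
\[
I(X^L:Q_j^L\,|\,U_{j-1})\le\delta a_j .
\]
Inserting both estimates in (\ref{split}), and using $a_j\ge(1-\delta)A_j$ and (\ref{Cj}), we find
\[
I(U_{j-1}:B_j^L\,|\,U_j)\ge(1-2\delta)a_j-O(L^{-1})\ge(1-3\delta)LC_j-O(L^{-1}).
\]
Recall that $\epsilon=4\delta$ and that $LC_j\to A_j>0$. So for all large $L$ and every $j$,
\[
I(V_j:B_j^L\,|\,V_{j+1},\dots,V_K)=I(U_{j-1}:B_j^L\,|\,U_j)>(1-\epsilon)LC_j .
\]
This shows that $(1-\epsilon)(C_1,\dots,C_K)\in\cS_L(W^L)$. By Proposition \ref{achieve}, applied to $L$ uses of the channel, the same vector belongs to $\cC(W^L)$.
\end{proof}

\begin{remark}
The capacities $C_j$ are of order $1/L$. Parts a) and b) together therefore locate the block length at which the advantage appears: it is of the order of the inverse capacity. Below a small multiple of that length, the rates are governed by the conditional means of the input, and the receivers must share the total $v_0=k$. In the code above the conditional means given $U_1,\dots,U_K$ all vanish, and receivers $2,\dots,K$ read their messages entirely from correlations between channel uses.
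\end{remark}

\section{Quantum auxiliary systems and the outer bound}\label{S4}

In \cite{JP} the matrix level $d$ of the summing norm is the dimension of an entangled resource, and each level describes a capacity. The regions $\cT_d(W)$ form a similar scale. We now show that its second level can already contain rates which are far from achievable.

\begin{proof}[Proof of Theorem \ref{outer}]
For $0<\theta<1$ and $y=\pm1$, let $\phi_\theta(y)$ be the projection onto the unit vector $(\sqrt{1-\theta},\,y\sqrt\theta)$. Thus
\[
\phi_\theta(y)=\begin{pmatrix}1-\theta&0\\0&\theta\end{pmatrix}+y\sqrt{\theta(1-\theta)}\,F .
\]
We use three parameters $0<\nu<\lambda<\frac12$ and $0<t<1$. They will be chosen small in the order $\lambda$, $\nu$, $t$. The $O(\cdot)$ terms below refer to $t\to0$ with $\lambda$ and $\nu$ fixed.

On input $x=\pm1$, the first receiver gets a bit $B_1=Y$ with $\Pr(Y=y)=(1+txy)/2$. The state of the second receiver is obtained by preparing $\phi_\nu(Y)$, so the channel is degraded. Put
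\[
\kappa=\nu(1-\nu)\Lambda(1-\nu,\nu).
\]
For an input with mean $m$, Taylor's formula and Lemma \ref{twobytwo} give, uniformly in $m$,
\begin{equation}\label{S12}
S(B_1)=\ln2-\tfrac12t^2m^2+O(t^4),\qquad S(B_2)=h(\nu)-\kappa t^2m^2+O(t^4).
\end{equation}
In particular $C_1=\frac12t^2+O(t^4)$ and $C_2=\kappa t^2+O(t^4)$.

We first bound the capacity region. Let $U$ be a classical auxiliary variable and let $v=\E(\E[X|U]^2)$. By (\ref{S12}),
\[
I(X:B_1\,|\,U)=\tfrac12t^2(1-v)+O(t^4),\qquad I(U:B_2)\le\kappa t^2v+O(t^4).
\]
Hence $\Gamma(\cS_1(W))\le1+O(t^2)$. Since $B_1$ is classical, Proposition \ref{converse} gives
\begin{equation}\label{Gout}
\Gamma(\cC(W))\le1+O(t^2).
\end{equation}

Now let $X$ be uniform and let $T$ be a qubit in the state $\phi_\lambda(X)$. The marginal of $T$ is diagonal, with entries $1-\lambda$ and $\lambda$. Given $Y=y$, its state has the same diagonal and has off-diagonal entry $ty\sqrt{\lambda(1-\lambda)}$. By Lemma \ref{twobytwo},
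\[
I(T:B_1)=t^2\lambda(1-\lambda)\Lambda(1-\lambda,\lambda)+O(t^4).
\]
The uniform input attains $C_1$, and $T$ is independent of $B_1$ given $X$. So $I(X:B_1|T)=C_1-I(T:B_1)$, and
\begin{equation}\label{lim1}
\lim_{t\to0}\frac{I(X:B_1\,|\,T)}{C_1}=1-2\lambda(1-\lambda)\Lambda(1-\lambda,\lambda).
\end{equation}
The right side does not depend on $\nu$, and it tends to $1$ as $\lambda\to0$.

Next, the joint state of $TB_2$ is
\[
\begin{pmatrix}1-\lambda&0\\0&\lambda\end{pmatrix}\otimes\begin{pmatrix}1-\nu&0\\0&\nu\end{pmatrix}+t\sqrt{\lambda(1-\lambda)\nu(1-\nu)}\;F\otimes F .
\]
Its diagonal part is the product of its marginals. It is a direct sum of two $2\times2$ blocks, with diagonals $\big((1-\lambda)(1-\nu),\lambda\nu\big)$ and $\big(\lambda(1-\nu),(1-\lambda)\nu\big)$. In each block the two diagonal entries are distinct, because $\nu<\lambda<\frac12$. Applying Lemma \ref{twobytwo} to both blocks, we obtain
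\begin{equation}\label{lim2}
\lim_{t\to0}\frac{I(T:B_2)}{C_2}=\lambda(1-\lambda)\,\frac{\Lambda\big((1-\lambda)(1-\nu),\lambda\nu\big)+\Lambda\big(\lambda(1-\nu),(1-\lambda)\nu\big)}{\Lambda(1-\nu,\nu)} .
\end{equation}
Let $\nu\to0$ with $\lambda$ fixed. After division by $\ln(1/\nu)$, the two terms in the numerator tend to $1/(1-\lambda)$ and $1/\lambda$, and the denominator tends to $1$. So the right side of (\ref{lim2}) tends to $\lambda+(1-\lambda)=1$.

Choose $\lambda$ so that the limit in (\ref{lim1}) exceeds $1-\epsilon$. Then choose $\nu$ so that the limit in (\ref{lim2}) exceeds $1-\epsilon$. For all small $t$ we then have $(1-\epsilon)(C_1,C_2)\in\cT_2(W)$, and (\ref{Gout}) gives $\Gamma(\cC(W))\le1+\epsilon$.
\end{proof}

\section{Appendix: Operational meaning of the regions}\label{S5}

A code of length $n$ and rates $(R_1,\dots,R_K)$ assigns a word in $\cX^n$ to each tuple of messages, where the $j$-th message ranges over $\lceil e^{nR_j}\rceil$ values. It also specifies, for each $j$, a measurement on $B_j^n$ which estimates the $j$-th message. The messages are independent and uniform, and an error occurs if some receiver is wrong. A rate vector is \emph{achievable} if there are such codes whose error probability tends to $0$ as $n\to\infty$. The region $\cC(W)$ is the closure of the set of achievable vectors.

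For two receivers, both propositions below are due to \cite{YHD}. We include the standard arguments because we need the first one for $K$ receivers.

\begin{prop}\label{achieve}
Let $W$ be degraded. Let $V_1,\dots,V_K$ be independent finite random variables, and let the input be $X=f(V_1,\dots,V_K)$. Write $V_{>j}=(V_{j+1},\dots,V_K)$. Then every nonnegative vector satisfying $R_j<I(V_j:B_j\,|\,V_{>j})$ for all $j$ is achievable.
\end{prop}

\begin{proof}
We use the coding theorem of \cite{Hol}, \cite{SW} in its random coding form (see also \cite{HN}). Consider a channel with classical input, an input distribution, and a rate below the corresponding mutual information. Draw all letters of all codewords independently from that distribution. Then each codebook admits a measurement such that the expected error probability tends to $0$.

For each $l$, draw such a codebook of rate $R_l$ from the distribution of $V_l$, independently for different $l$. To send a tuple of messages, apply $f$ letter by letter to the $K$ selected codewords.

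Fix $j\le l$. By degradedness and independence,
\[
R_l<I(V_l:B_j\,|\,V_{>l})=I(V_l:B_jV_{>l}).
\]
Apply the coding theorem to the channel from $V_l$ to $(B_j,V_{>l})$, in which $V_1,\dots,V_{l-1}$ are averaged out. It provides a measurement on $B_j^n$ for the $l$-th message. This measurement depends only on the $l$-th codebook and on the codewords sent in the layers above $l$. Its error probability $\epsilon_{j,l}$, averaged over the messages and over all the codebooks, tends to $0$.

Receiver $j$ performs these measurements for $l=K,K-1,\dots,j$ in turn. He uses the square roots of the effects as Kraus operators, and his earlier estimates in place of the true codewords. By the gentle measurement lemma (\cite{Win}), an outcome of probability $1-e$ changes the unnormalized state by at most $\sqrt{8e}$ in trace norm. By the triangle inequality and the concavity of the square root, his expected error probability is at most $\sum_{l\ge j}\sqrt{8\epsilon_{j,l}}$. The sum of these bounds over $j$ tends to $0$. Hence some sequence of codebooks has vanishing error probability.
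\end{proof}

\begin{prop}\label{converse}
Let $W$ be a degraded channel with two receivers such that $B_1=Y$ is classical. Then $\cC(W)$ is contained in the closed convex hull of $\cS_1(W)$.
\end{prop}

\begin{proof}
Take a sequence of codes with vanishing error probability. Let $G$ be the message for the second receiver, and put $U_i=(G,Y_1,\dots,Y_{i-1})$. Fano's inequality, the Holevo bound and the chain rule give
\begin{align*}
nR_1-o(n)&\le I(X^n:Y^n\,|\,G)=\sum_{i=1}^nI(X_i:Y_i\,|\,U_i),\\
nR_2-o(n)&\le I(G:B_2^n)\le\sum_{i=1}^nI(G\,B_2^{i-1}:B_{2,i})\le\sum_{i=1}^nI(U_i:B_{2,i}).
\end{align*}
The last step uses that $B_2^{i-1}$ can be produced from $Y_1,\dots,Y_{i-1}$ by the degrading channel. Each $U_i$ is classical, and it is independent of the $i$-th outputs given $X_i$. Thus, up to $o(1)$, the pair $(R_1,R_2)$ is dominated by an average of $n$ points of $\cS_1(W)$.
\end{proof}

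If $B_1$ is quantum, the same argument produces the auxiliary system $(G,B_1^{i-1})$. This is the origin of the outer bound in (\ref{sandwich}). Theorem \ref{main} shows that this system cannot in general be replaced by a classical one. Theorem \ref{outer} shows that it cannot be replaced by an arbitrary quantum one either.

\end{document}
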